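\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ml}{\mathcal{L}}
\newcommand{\mk}{\mathcal{K}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Linearized Stability via a Renewal Equation]{Linearized Stability and Instability in Age-Structured Diffusive Populations via a Renewal Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of Walker's principle of linearized stability and instability for age-structured populations with spatial diffusion and density-dependent vital rates. The linearization at an equilibrium is reduced to a renewal equation whose kernel takes values in the compact operators. Laplace inversion yields an exponentially weighted a priori estimate, from which both stability and instability follow by absorbing the nonlinear terms. Neither the semigroup of the linearized problem nor a spectral decomposition is needed.
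\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Consider a population whose members grow older while diffusing in a bounded habitat $\Omega\subset\R^n$. Let $u(t,a,x)$ be its density at time $t\ge0$, age $a\in J:=[0,a_m]$ with $0<a_m<\infty$, and position $x\in\Omega$. If mortality $m$ and fertility $b$ respond to the weighted local population size
$$
\bar u(t,x):=\int_0^{a_m}\varrho(a,x)\,u(t,a,x)\,\rd a\,,
$$
then $u$ evolves according to
\begin{subequations}\label{model}
\begin{align}
\partial_tu+\partial_au&=\mathrm{div}_x\big(d(a,x)\nabla_xu\big)-m(\bar u(t,x),a)\,u\,,\\
u(t,0,x)&=\int_0^{a_m}b(\bar u(t,x),a)\,u(t,a,x)\,\rd a\,,\\
u(0,a,x)&=u_0(a,x)\,,
\end{align}
\end{subequations}
together with a Dirichlet or Neumann condition on $\partial\Omega$.

We are concerned with the question whether the eigenvalues of the linearization decide the stability of an equilibrium of \eqref{model}. Without diffusion the affirmative answer is classical \cite{GM,Pruess,Webb}. With diffusion, Walker and Zehetbauer~\cite{WZ} proved stability when the linearized semigroup decays exponentially, and Walker~\cite{W} obtained the full principle. The proof in \cite{W} starts from the semigroup theory of \cite{Wsg} and shows, by a long verification of a compactness criterion in a vector-valued $L_1$-space, that eventual compactness survives the nonlocal perturbation caused by the mortality. Stability then follows from \cite{WZ}. Instability is obtained from a representation formula of \cite{WZ}, a spectral decomposition, and a fixed point construction of backward solutions. The purpose of this note is to prove Walker's theorem without any of these steps.

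The idea is most easily seen at the trivial equilibrium. There, the linearized density of newborns $B(t)$ satisfies, for $t>a_m$, the renewal equation
\begin{equation}\label{lotka}
B(t)=\int_0^{a_m}b(0,a)\,e^{-\int_0^am(0,\sigma)\,\rd\sigma}\,\Pi(a,0)\,B(t-a)\,\rd a\,,
\end{equation}
where $\Pi$ is the solution operator of the diffusion equation. Diffusion makes the values of the kernel compact, and this is all the compactness that the Laplace transform method requires. At an arbitrary equilibrium an equation of the same type holds for the \emph{pair} consisting of the newborns and the weighted population size.

As in \cite{W}, we regard $u(t,a)$ as an element of a Banach space $E_0$ and study
\begin{subequations}\label{P}
\begin{align}
\partial_tu+\partial_au&=A(a)u-m(\bar u(t),a)u\,,\qquad t>0\,,\quad a\in(0,a_m)\,,\\
u(t,0)&=\int_0^{a_m}b(\bar u(t),a)\,u(t,a)\,\rd a\,,\qquad u(0,\cdot)=u_0\,.
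\end{align}
\end{subequations}
Problem \eqref{model} corresponds to $A(a)=\mathrm{div}_x(d(a,\cdot)\nabla_x)$ in $E_0=L_p(\Omega)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main Result}\label{Sec2}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{General Assumptions and Notations}
Let $E_0$ be a real Banach lattice and $E_1$ a Banach space embedded densely and compactly in $E_0$. Spaces and operators are complexified where needed. The symbols $\ml$ and $\mk$ refer to bounded and to compact operators. For $\theta\in(0,1)$ let $E_\theta:=(E_0,E_1)_\theta$ be given by an admissible interpolation functor~\cite{Amann}, and for $\theta\in[0,1]$ let $\E_\theta:=L_1(J,E_\theta)$. We suppose that, for some $\rho>0$,
\begin{equation}\label{A}
A\in C^\rho\big(J,\mathcal H(E_1,E_0)\big)\quad\text{with each $A(a)$ resolvent positive.}
\end{equation}
Here $\mathcal H(E_1,E_0)$ is the set of operators with domain $E_1$ that generate analytic semigroups on $E_0$. The evolution operator of $A$ is denoted by $\Pi$, see Appendix~\ref{App}.

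\subsection*{Well-Posedness}
Fix $\alpha\in[0,1)$. Concerning the vital rates and the weight we suppose that
\begin{subequations}\label{rates}
\begin{align}
&[z\mapsto b(z,\cdot)]\,,\ [z\mapsto m(z,\cdot)]\in C_b^{1-}\big(E_\alpha,L_\infty^+(J,\ml(E_\alpha,E_0))\big)\,,\\
&\varrho\in C\big(J,\ml_+(E_\theta)\big)\,,\quad\theta\in\{0,\alpha,\vartheta\}\,,
\end{align}
\end{subequations}
for some $\vartheta\in(0,1)$. Maps of class $C_b^{1-}$ are locally Lipschitz continuous and bounded on bounded sets, and the sign $+$ indicates positivity. For $v\in\E_0$ we put $\bar v:=\int_0^{a_m}\varrho(a)v(a)\,\rd a$.

A \emph{solution} to \eqref{P} is a function $u\in C([0,T),\E_\alpha)$ that satisfies the equation integrated along characteristics:
\begin{equation}\label{sol}
\begin{split}
u(t,a)={}&-\int_{(a-t)_+}^a\Pi(a,\sigma)\,\big[m(\bar u,\cdot)u\big](t-a+\sigma,\sigma)\,\rd\sigma\\
&+\begin{cases}\Pi(a,a-t)\,u_0(a-t)\,,&t\le a\,,\\ \Pi(a,0)\,B_u(t-a)\,,&t>a\,,\end{cases}
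\end{split}
\end{equation}
where $B_u(t):=\int_0^{a_m}b(\bar u(t),a)u(t,a)\,\rd a$. We quote \cite[Proposition~2.1]{WZ}, which is an application of Banach's fixed point theorem.

\begin{prop}\label{WP}
Assume \eqref{A} and \eqref{rates}. Each $u_0\in\E_\alpha$ determines a unique maximal solution $u(\cdot;u_0)\in C([0,T_{max}),\E_\alpha)$ to \eqref{P}. If this solution is bounded in $\E_\alpha$, then $T_{max}=\infty$.
\end{prop}

The order structure and the exponent $\vartheta$ belong to the setting of this proposition and play no further role.

\subsection*{Linearized Stability and Instability}
Let $\phi\in\E_1\cap C(J,E_\alpha)$ be an \emph{equilibrium}, that is, a mild solution to
$$
\partial_a\phi=A(a)\phi-m(\bar\phi,a)\phi\,,\qquad\phi(0)=\int_0^{a_m}b(\bar\phi,a)\phi(a)\,\rd a\,.
$$
It is called \emph{stable} in $\E_\alpha$ if, given $r>0$, all solutions starting sufficiently close to $\phi$ in $\E_\alpha$ are global and remain within distance $r$ of $\phi$. Otherwise it is \emph{unstable}. It is \emph{exponentially asymptotically stable} in $\E_\alpha$ if there are $\omega<0$ and $N\ge1$ such that all solutions starting sufficiently close to $\phi$ are global and satisfy
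\begin{equation}\label{decay}
\|u(t;u_0)-\phi\|_{\E_\alpha}\le Ne^{\omega t}\,\|u_0-\phi\|_{\E_\alpha}\,,\quad t\ge0\,.
\end{equation}

\subsubsection*{Assumptions}
We require that
\begin{subequations}\label{B}
\begin{equation}
b,\,m:E_\alpha\to L_\infty\big(J,\ml(E_\alpha,E_0)\big)\ \text{ are Fr\'echet differentiable at }\bar\phi\,.
\end{equation}
Writing $\partial$ for the derivative, we define remainders $R_m,R_b:\E_\alpha\to\E_0$ by
\begin{equation}\label{expand}
\begin{split}
m(\bar\phi+\bar v,\cdot)(\phi+v)&=m(\bar\phi,\cdot)(\phi+v)+\partial m(\bar\phi,\cdot)[\bar v]\phi+R_m(v)\,,\\
b(\bar\phi+\bar v,\cdot)(\phi+v)&=b(\bar\phi,\cdot)(\phi+v)+\partial b(\bar\phi,\cdot)[\bar v]\phi+R_b(v)\,.
\end{split}
\end{equation}
They are assumed to satisfy
\begin{equation}\label{rem}
\|R_m(v)\|_{\E_0}+\|R_b(v)\|_{\E_0}\le d_o(r)\,\|v\|_{\E_\alpha}\,,\qquad\|v\|_{\E_\alpha}\le r\,,
\end{equation}
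with $d_o(r)\to0$ as $r\to0$. Finally, for some $\beta\in[0,1)$, let
\begin{align}
&b(\bar\phi,\cdot)\in C\big(J,\ml(E_0)\big)\,,&&\big[z\mapsto\partial b(\bar\phi,\cdot)[z]\phi\big]\in\ml(E_0,\E_0)\,,\\
&m(\bar\phi,\cdot)\in C^\rho\big(J,\ml(E_\beta,E_0)\big)\,,&&\big[a\mapsto\partial m(\bar\phi,a)[\cdot]\phi(a)\big]\in C\big(J,\ml(E_0)\big)\,.
\end{align}
\end{subequations}

The coefficients of the linearization at $\phi$ are
\begin{gather*}
A_\phi(a):=A(a)-m(\bar\phi,a)\,,\qquad q_\phi(a)x:=-\partial m(\bar\phi,a)[x]\phi(a)\,,\\
b_\phi(a)x:=b(\bar\phi,a)x+\int_0^{a_m}\partial b(\bar\phi,\sigma)[\varrho(a)x]\phi(\sigma)\,\rd\sigma\,.
\end{gather*}
Thus $b_\phi,q_\phi\in C(J,\ml(E_0))$. Being a lower order perturbation of $A$, the family $A_\phi$ lies in $C^\rho(J,\mathcal H(E_1,E_0))$ by \cite[I.Theorem~1.3.1]{Amann}. Its evolution operator is denoted by $\Pi_\phi$. Let $\Sigma$ be the set of \emph{eigenvalues}, that is, of those $\lambda\in\C$ for which
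\begin{equation}\label{EV}
\lambda\psi+\partial_a\psi=A_\phi(a)\psi+q_\phi(a)\bar\psi\,,\qquad\psi(0)=\int_0^{a_m}b_\phi(a)\psi(a)\,\rd a
\end{equation}
has a mild solution $\psi\in C(J,E_0)\setminus\{0\}$. The differential equation here means that
\begin{equation}\label{EVmild}
\psi(a)=e^{-\lambda a}\Pi_\phi(a,0)\psi(0)+\int_0^ae^{-\lambda(a-\sigma)}\Pi_\phi(a,\sigma)q_\phi(\sigma)\bar\psi\,\rd\sigma\,,\quad a\in J\,.
\end{equation}
We shall prove:

\begin{thm}\label{MainT}
Let $\alpha\in[0,1)$, let $\phi\in\E_1\cap C(J,E_\alpha)$ be an equilibrium of \eqref{P}, and suppose \eqref{A}, \eqref{rates}, and \eqref{B}.
\begin{itemize}
\item[\bf(a)] If all eigenvalues of \eqref{EV} have negative real part, then $\phi$ is exponentially asymptotically stable in $\E_\alpha$.
\item[\bf(b)] If some eigenvalue of \eqref{EV} has positive real part, then $\phi$ is unstable in $\E_\alpha$.
\end{itemize}
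\end{thm}

This is \cite[Theorem~2.2]{W} with two groups of hypotheses omitted. We need neither a Lipschitz estimate with constant $d_o(r)$ for the remainders nor the additional mapping properties of $b(\bar\phi,\cdot)$ and $\partial b(\bar\phi,\cdot)$ in $E_\alpha$ and $E_\vartheta$. Apart from Proposition~\ref{WP}, the proof relies only on textbook facts, mainly the properties of evolution operators listed in Appendix~\ref{App} and the analytic Fredholm alternative.

The ideas we combine have a long history. Taking births and population size as unknowns goes back to Gurtin and MacCamy~\cite{GM} in the case without diffusion, see also \cite{Iannelli}. A general stability theory for renewal equations, based on dual semigroups, is developed in \cite{DGG,DG}. The characteristic operator of our renewal equation already occurs in \cite[Proposition~4.7]{W}, where it serves to restate the eigenvalue problem after the theorem has been proved. Our a priori estimate is of Paley--Wiener type, see \cite[Chapter~2]{GLS} and, for operator-valued kernels, \cite{Gripenberg}. We prove it directly by splitting the kernel into a smooth and a small part, a device familiar from Newman's proof of Wiener's lemma~\cite{Newman}. Deducing nonlinear behavior from a bound for the inhomogeneous linear equation follows Perron~\cite{Perron}.

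\subsection*{Paper Outline}
Section~\ref{Sec3} contains the reduction to a renewal equation and the a priori estimate. In Section~\ref{Sec4} the estimate is applied on half-lines to prove stability and on the whole line to prove instability. Section~\ref{Sec5} gives a brief illustration, and Appendix~\ref{App} collects what we use about evolution operators.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Linear Problem}\label{Sec3}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The hypotheses of Theorem~\ref{MainT} are in force in this section and the next.

\subsection{Preliminaries}
Let $\omega\in\R$ and $T\in(-\infty,\infty]$. For a measurable function $v$ on $(-\infty,T)$ with values in a Banach space, and a measurable operator-valued kernel $\kappa$ on $\R$, we put
$$
|v|_{\omega,T}:=\esssup_{t<T}\,e^{-\omega t}\|v(t)\|\,,\qquad[\kappa]_\omega:=\int_\R e^{-\omega s}\|\kappa(s)\|\,\rd s\,.
$$
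We write $\hat\kappa(\lambda):=\int_\R e^{-\lambda s}\kappa(s)\,\rd s$ and $(\kappa*v)(t):=\int_\R\kappa(s)v(t-s)\,\rd s$. Then
\begin{equation}\label{young}
|\kappa*v|_{\omega,T}\le[\kappa]_\omega\,|v|_{\omega,T}\qquad\text{if $T=\infty$ or if $\kappa=0$ on $(-\infty,0)$.}
\end{equation}

The population produced by an $E_0$-valued influx $h$ of newborns and an $\E_0$-valued source $f$ is
\begin{equation}\label{G}
G[h,f](t,a):=\Pi_\phi(a,0)h(t-a)+\int_0^a\Pi_\phi(a,a-s)f(t-s,a-s)\,\rd s\,.
\end{equation}
At time $t$ it involves $h$ and $f$ only on $(t-a_m,t)$. By \eqref{Pcont}, \eqref{Pest}, and Fubini's theorem, it is a measurable $\E_\alpha$-valued function of $t$ with
$$
\|G[h,f](t)\|_{\E_\alpha}\le M\int_0^{a_m}s^{-\alpha}\big(\|h(t-s)\|_{E_0}+\|f(t-s)\|_{\E_0}\big)\,\rd s\,.
$$
Hence, with $c_\omega:=M\int_0^{a_m}e^{-\omega s}s^{-\alpha}\,\rd s$,
\begin{equation}\label{Gest}
|G[h,f]|_{\omega,T}\le c_\omega\big(|h|_{\omega,T}+|f|_{\omega,T}\big)\,.
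\end{equation}
Here and below, sources $f$ are measured in $\E_0$ and all other functions of age in $\E_\alpha$.

The survivors of a population $\psi\in\E_\alpha$ present at time zero are described by
$$
[S(t)\psi](a):=\begin{cases}\Pi_\phi(a,a-t)\psi(a-t)\,,&0\le t\le a\,,\\ 0\,,&t<0\ \text{ or }\ t>a\,,\end{cases}
$$
and \eqref{Pest} gives
\begin{equation}\label{Sest}
|S(\cdot)\psi|_{\omega,\infty}\le Me^{|\omega|a_m}\|\psi\|_{\E_\alpha}\,.
\end{equation}
If $h$ and $f$ vanish for positive times, then
\begin{equation}\label{transport}
G[h,f](t)=S(t)\,G[h,f](0)\,,\quad t\ge0\,.
\end{equation}
Indeed, \eqref{G} vanishes for $a<t$. For $a>t$ only $s\in[t,a]$ contributes to the integral, so $\Pi_\phi(a,a-t)$ can be factored out of both terms.

Now let $Z:=E_0\times E_0$ and define $\nu\in C(J,\ml(E_0,Z))$ by $\nu(a)x:=(b_\phi(a)x,\varrho(a)x)$. For $\psi\in\E_0$ and for $Z$-valued functions $z=(z_1,z_2)$ of time we set
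$$
\mM\psi:=\int_0^{a_m}\nu(a)\psi(a)\,\rd a\in Z\,,\qquad\mV z:=G[z_1,q_\phi z_2]\,,\qquad L:=\mV\mM\,,
$$
where $(q_\phi z_2)(t,a):=q_\phi(a)z_2(t)$ and $\mM$ acts pointwise in time. Thus $\mM$ records births and population size, $\mV$ rebuilds the population from the history of these two quantities, and the linearized problem on the whole time axis reads $w=Lw$.

\subsection{A Weighted A Priori Estimate}
Both parts of Theorem~\ref{MainT} will be derived from the following result.

\begin{thm}\label{T:est}
Let $\omega\in\R$.
\begin{itemize}
\item[\bf(a)] Only finitely many $\lambda\in\Sigma$ satisfy $\re\lambda\ge\omega$.
\item[\bf(b)] If $\omega\notin\re\Sigma$, then there is $C_\omega\ge1$ such that, for $T=\infty$,
\begin{equation}\label{key}
|w|_{\omega,T}\le C_\omega\,|w-Lw|_{\omega,T}
\end{equation}
for every measurable $w:(-\infty,T)\to\E_\alpha$ with $|w|_{\omega,T}<\infty$.
\item[\bf(c)] If $\re\lambda<\omega$ for all $\lambda\in\Sigma$, then \eqref{key} also holds for every $T\in\R$, with the same constant.
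\end{itemize}
\end{thm}

The reason is that reversing the order of the factors in $L=\mV\mM$ produces a convolution with a compact-valued kernel:

\begin{lem}\label{L:kernel}
There is $k\in L_1(\R,\mk(Z))$, vanishing outside $J$, such that $\mM\mV z=k*z$ for locally bounded measurable $z$, and
$$
\Sigma=\big\{\lambda\in\C\,;\,1-\hat k(\lambda)\text{ is not invertible in }\ml(Z)\big\}\,.
$$
If $\psi$ is an eigenfunction for $\lambda\in\Sigma$, then $\psi\in\E_\alpha$ and $L(e^{\lambda\cdot}\psi)=e^{\lambda\cdot}\psi$ on $\R$.
\end{lem}

\begin{proof}
Inserting \eqref{G} into $\mM$ and exchanging the integrals gives $\mM\mV z=k*z$ with
\begin{equation}\label{k}
k(s)\zeta:=\nu(s)\Pi_\phi(s,0)\zeta_1+\int_s^{a_m}\nu(a)\,\Pi_\phi(a,a-s)\,q_\phi(a-s)\zeta_2\,\rd a
\end{equation}
for $0<s\le a_m$ and $\zeta=(\zeta_1,\zeta_2)\in Z$, and $k(s):=0$ otherwise. Since $E_1$ embeds compactly in $E_0$, \eqref{Pcont} and \eqref{Pest} show that $(a,s)\mapsto\Pi_\phi(a,a-s)$ is bounded and continuous on $\{0<s\le a\le a_m\}$ with values in the Banach space $\mk(E_0)$. As $\nu$ and $q_\phi$ are continuous, $k:(0,a_m]\to\mk(Z)$ is bounded and continuous.

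For $\lambda\in\C$ and $\zeta\in Z$, formula \eqref{G} gives $\mV(e^{\lambda\cdot}\zeta)=e^{\lambda\cdot}V_\lambda\zeta$, where $V_\lambda\zeta\in\E_\alpha\cap C(J,E_0)$ is the right-hand side of \eqref{EVmild} with $\zeta$ in place of $(\psi(0),\bar\psi)$. Applying $\mM$ yields $\hat k(\lambda)=\mM V_\lambda$. Moreover, \eqref{EV} says precisely that $\psi=V_\lambda\mM\psi$, which proves the last assertion. Finally, $1$ is an eigenvalue of $V_\lambda\mM$ if and only if it is an eigenvalue of $\mM V_\lambda=\hat k(\lambda)$. Since $\hat k(\lambda)$ is compact, this happens exactly when $1-\hat k(\lambda)$ is not invertible.
\end{proof}

We use the analytic Fredholm alternative in the form of \cite[Theorem~VII.1.9]{Kato}: for a holomorphic map $K:\C\to\mk(Z)$, the set of $\lambda$ for which $1$ is an eigenvalue of $K(\lambda)$ either is all of $\C$ or has only finitely many points in each compact set.

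\subsection*{Proof of Theorem~\ref{T:est}}
{\bf(i)} Let $H:=\{\lambda\in\C\,;\,\re\lambda\ge\omega-1\}$. Since $k$ is integrable with compact support, there is a scalar mollifier $\eta\in C_c^\infty((0,1))$ such that
$$
\ell:=k-k*\eta\quad\text{satisfies}\quad[\ell]_{\omega-1}\le\tfrac12\,.
$$
As $\ell$ vanishes on $(-\infty,0)$, we also have $[\ell]_\omega\le\frac12$ and $\|\hat\ell\|\le\frac12$ on $H$. Two integrations by parts give
\begin{equation}\label{eta}
|\hat\eta(\lambda)|\le\frac{c}{1+|\lambda|^2}\,,\quad\lambda\in H\,.
\end{equation}
From $(1-\hat\eta)\hat k=\hat\ell$ we therefore obtain $\|\hat k(\lambda)\|\le\frac34$ for all $\lambda\in H$ with $|\lambda|$ large. For these $\lambda$ the inverse $(1-\hat k(\lambda))^{-1}$ exists and has norm at most $4$. So $\Sigma\cap H$ is bounded. As $\hat k$ is entire, the analytic Fredholm alternative shows that $\Sigma\cap H$ is finite. This proves {\bf(a)}.

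\medskip
{\bf(ii)} Let $\omega\notin\re\Sigma$. By {\bf(i)} there is $\delta\in(0,1)$ such that the strip $|\re\lambda-\omega|\le\delta$ does not meet $\Sigma$, and the holomorphic function $(1-\hat k)^{-1}$ is bounded on this strip. Define
$$
\Gamma(t):=\frac1{2\pi i}\int_{\gamma-i\infty}^{\gamma+i\infty}e^{\lambda t}\,\hat\eta(\lambda)\big(1-\hat k(\lambda)\big)^{-1}\,\rd\lambda\in\ml(Z)\,,\quad t\in\R\,.
$$
By \eqref{eta} and Cauchy's theorem, the integral converges absolutely and does not depend on $\gamma\in[\omega-\delta,\omega+\delta]$. Moreover, $\|\Gamma(t)\|\le c'e^{\gamma t}$ with $c'$ independent of $\gamma$ and $t$. Choosing $\gamma=\omega\pm\delta$ we get $e^{-\omega t}\|\Gamma(t)\|\le c'e^{-\delta|t|}$, so $[\Gamma]_\omega<\infty$. Fubini's theorem and Fourier inversion for the scalar function $\eta$ give
\begin{equation}\label{inv}
\Gamma(t)-(\Gamma*k)(t)=\frac1{2\pi i}\int_{\omega-i\infty}^{\omega+i\infty}e^{\lambda t}\,\hat\eta(\lambda)\,\rd\lambda\;1_Z=\eta(t)\,1_Z\,.
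\end{equation}
In case {\bf(c)}, the function $(1-\hat k)^{-1}$ is holomorphic and bounded on the whole half-plane $\re\lambda\ge\omega$. Then $\|\Gamma(t)\|\le c'e^{\gamma t}$ for all $\gamma\ge\omega$ with a uniform constant, and letting $\gamma\to\infty$ shows that $\Gamma=0$ on $(-\infty,0)$.

\medskip
{\bf(iii)} Let $T=\infty$ in case {\bf(b)} and $T\in\R$ in case {\bf(c)}, so that \eqref{young} applies to $k$, $\ell$, and $\Gamma$. Given $w$ with $|w|_{\omega,T}<\infty$, put $g:=w-Lw$ and $z:=\mM w$. Then $z-k*z=\mM g$ by Lemma~\ref{L:kernel}. Convolving with $\Gamma$ and using \eqref{inv} gives $\eta*z=\Gamma*\mM g$. Consequently,
$$
z=\mM g+k*(\Gamma*\mM g)+\ell*z\,,
$$
where all integrals converge absolutely by \eqref{young}. Since $[\ell]_\omega\le\frac12$ and $|z|_{\omega,T}<\infty$, the last term can be absorbed:
$$
|z|_{\omega,T}\le2\big(1+[k]_\omega[\Gamma]_\omega\big)\,\|\mM\|_{\ml(\E_\alpha,Z)}\,|g|_{\omega,T}\,.
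$$
Now \eqref{key} follows from $w=g+\mV z$ and \eqref{Gest}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Nonlinear Problem: Proof of Theorem~\ref{MainT}}\label{Sec4}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For $w_0\in\E_\alpha$ let $u:=u(\cdot;u_0)$ be the maximal solution starting at $u_0:=\phi+w_0$. We set $w(t):=u(t)-\phi$ for $0\le t<T_{max}$ and $w(t):=0$ for $t<0$.

\begin{lem}\label{L:rep}
Almost everywhere on $(-\infty,T_{max})$,
\begin{equation}\label{rep}
w-Lw=S(\cdot)w_0+\mR(w)\,,\qquad\mR(w):=G\Big[\int_0^{a_m}R_b(w)(a)\,\rd a\,,\,-R_m(w)\Big]\,.
\end{equation}
\end{lem}

\begin{proof}
Both sides vanish for $t<0$. By Fubini's theorem, \eqref{sol} says that on almost every characteristic $t-a=\mathrm{const}$ the function $u$ agrees almost everywhere with a mild solution for $A$ with integrable source $-m(\bar u,\cdot)u$. Lemma~\ref{L:switch} allows us to replace $\Pi$ by $\Pi_\phi$ if we add $m(\bar\phi,\cdot)u$ to the source. The same lemma gives $\phi(a)=\Pi_\phi(a,0)\phi(0)$, and hence also $\phi(a)=\Pi_\phi(a,a-t)\phi(a-t)$ for $0\le t\le a$. Subtracting, we find $w=S(\cdot)w_0+G[h,f]$, where $h$ and $f$ vanish for $t<0$, while for $t\ge0$, by \eqref{expand},
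\begin{align*}
h(t)&=B_u(t)-\phi(0)=\int_0^{a_m}b_\phi(a)w(t,a)\,\rd a+\int_0^{a_m}R_b(w(t))(a)\,\rd a\,,\\
f(t)&=\big(m(\bar\phi,\cdot)-m(\bar u(t),\cdot)\big)u(t)=q_\phi\bar w(t)-R_m(w(t))\,.
\end{align*}
The linear terms contribute $Lw$ to $G[h,f]$, and the remainders contribute $\mR(w)$.
\end{proof}

For $\omega\notin\re\Sigma$ fix $r_\omega>0$ with $4c_\omega C_\omega\,d_o(r_\omega)\le1$. Then \eqref{rem} and \eqref{Gest} imply, for $T\le T_{max}$,
\begin{equation}\label{absorb}
C_\omega\,|\mR(w)|_{\omega,T}\le\tfrac12\,|w|_{\omega,T}\qquad\text{if }\ \|w(t)\|_{\E_\alpha}\le r_\omega\ \text{ for all }t<T\,.
\end{equation}

\subsection*{Proof of Theorem~\ref{MainT}~(a): Stability}
By Theorem~\ref{T:est}~{\bf(a)} there is $\omega<0$ with $\re\lambda<\omega$ for all $\lambda\in\Sigma$. Put $N:=2C_\omega Me^{|\omega|a_m}\ge1$ and let $\|w_0\|_{\E_\alpha}<r_\omega/N$.

Suppose that $0<T<T_{max}$ and $\|w(t)\|_{\E_\alpha}\le r_\omega$ on $[0,T]$. Then $|w|_{\omega,T}$ is finite, and Theorem~\ref{T:est}~{\bf(c)} together with \eqref{rep}, \eqref{Sest}, and \eqref{absorb} gives
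$$
|w|_{\omega,T}\le\tfrac N2\,\|w_0\|_{\E_\alpha}+\tfrac12\,|w|_{\omega,T}\,.
$$
Since $w$ is continuous on $[0,T]$, it follows that
$$
\|w(t)\|_{\E_\alpha}\le Ne^{\omega t}\|w_0\|_{\E_\alpha}<r_\omega\,,\quad0\le t\le T\,.
$$
Thus there is no first time at which $\|w\|_{\E_\alpha}$ reaches $r_\omega$. By Proposition~\ref{WP} the solution is global, and the last estimate holds for every $T>0$. This is \eqref{decay}.\qed

\subsection*{Proof of Theorem~\ref{MainT}~(b): Instability}
Let $\lambda\in\Sigma$ with $\re\lambda>0$. By Theorem~\ref{T:est}~{\bf(a)} we can choose $\omega\in(0,\re\lambda)$ with $\omega\notin\re\Sigma$. Let $\psi$ be an eigenfunction for $\lambda$ and put $w_0:=\re\psi$. After multiplying $\psi$ by a complex number, $w_0$ is nonzero and as small in $\E_\alpha$ as we please. It therefore suffices to show that the solution starting at $\phi+w_0$ cannot be global with $\|w(t)\|_{\E_\alpha}\le r_\omega$ for all $t\ge0$.

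Suppose that it is. We attach the growing linear mode to $w$ as its past by setting
$$
v(t):=\begin{cases}\re(e^{\lambda t}\psi)\,,&t<0\,,\\ 0\,,&t\ge0\,,\end{cases}\qquad\quad y:=v+w\,.
$$
The operator $L$ is real and involves only earlier times, so Lemma~\ref{L:kernel} gives $(Lv)(t)=\re(e^{\lambda t}\psi)$ for $t\le0$. In particular $(Lv)(0)=w_0$, and \eqref{transport} yields $(Lv)(t)=S(t)w_0$ for $t\ge0$. Hence $v-Lv=-S(\cdot)w_0$ on $\R$. When this is added to \eqref{rep}, the initial value cancels:
$$
y-Ly=\mR(w)\quad\text{almost everywhere on }\R\,.
$$
Now $|y|_{\omega,\infty}$ is finite, because $\re\lambda>\omega$ controls negative times, while $w$ is bounded and $\omega>0$. Theorem~\ref{T:est}~{\bf(b)} and \eqref{absorb} therefore imply
$$
|y|_{\omega,\infty}\le C_\omega\,|\mR(w)|_{\omega,\infty}\le\tfrac12\,|w|_{\omega,\infty}\le\tfrac12\,|y|_{\omega,\infty}\,.
$$
So $y=0$ almost everywhere. But $y$ is continuous with $y(0)=w_0\ne0$, a contradiction.\qed

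%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{An Example}\label{Sec5}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our hypotheses are among those of \cite{W}, so Theorem~\ref{MainT} covers the applications in \cite[Section~5]{W}. We recover the simplest of them from the kernel \eqref{k}. Consider \eqref{model} on a smooth domain with Neumann boundary conditions, $\varrho\equiv1$, and smooth coefficients $d>0$ and $b,m\ge0$. Take $E_0=L_p(\Omega)$ and $E_{1/2}=W_p^1(\Omega)\hookrightarrow C(\bar\Omega)$ with $n<p<\infty$, and let $\alpha=1/2$ and $\phi=0$.

Here $q_\phi=0$. By Lemma~\ref{L:kernel}, $\lambda\in\Sigma$ if and only if $1$ is an eigenvalue of the Laplace transform of the kernel in \eqref{lotka},
$$
Q_\lambda:=\int_0^{a_m}e^{-\lambda a}\,b_*(a)\,\Pi(a,0)\,\rd a\,,\qquad b_*(a):=b(0,a)\,e^{-\int_0^am(0,\sigma)\,\rd\sigma}\,.
$$
The operators $\Pi(a,0)$ are contractions on $L_p(\Omega)$ and fix the constants. Put $r_0:=\int_0^{a_m}b_*(a)\,\rd a$. If $r_0<1$, then $\|Q_\lambda\|<1$ for $\re\lambda\ge0$, and the trivial equilibrium is exponentially asymptotically stable in $L_1(J,W_p^1(\Omega))$. If $r_0>1$, then $Q_\lambda$ fixes the constants for some $\lambda>0$, and the trivial equilibrium is unstable.

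\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parabolic Evolution Operators}\label{App}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection*{Basic Properties}
The following facts are taken from \cite[Section~II.2.1, II.Corollary~4.4.2, II.Lemma~5.1.3]{Amann}. Every $A\in C^\rho(J,\mathcal H(E_1,E_0))$ has a unique parabolic evolution operator $\Pi(a,\sigma)\in\ml(E_0)$, $0\le\sigma\le a\le a_m$. This family is strongly continuous and satisfies $\Pi(a,a)=1$ and $\Pi(a,\sigma)=\Pi(a,s)\Pi(s,\sigma)$ for $\sigma\le s\le a$. For $x\in E_1$ and $\sigma<a$ one has $\partial_\sigma\Pi(a,\sigma)x=-\Pi(a,\sigma)A(\sigma)x$. Moreover,
\begin{equation}\label{Pcont}
\Pi\in C\big(\{0\le\sigma<a\le a_m\},\ml(E_0,E_1)\big)\,,
\end{equation}
and there is $M\ge1$ with
\begin{equation}\label{Pest}
\|\Pi(a,\sigma)\|_{\ml(E_0)}+\|\Pi(a,\sigma)\|_{\ml(E_\alpha)}+(a-\sigma)^\alpha\|\Pi(a,\sigma)\|_{\ml(E_0,E_\alpha)}\le M
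\end{equation}
for $\sigma<a$. All this applies equally to $A_\phi$ and $\Pi_\phi$, and we use one constant $M$ for both.

\subsection*{Mild Solutions}
Let $I=[\sigma,\tau]\subset J$, $x\in E_0$, and $f\in L_1(I,E_0)$. The \emph{mild solution} to $y'=A(a)y+f$, $y(\sigma)=x$, is
\begin{equation}\label{mild}
y(a)=\Pi(a,\sigma)x+\int_\sigma^a\Pi(a,s)f(s)\,\rd s\,,\quad a\in I\,.
\end{equation}
By \eqref{Pest}, the map $(x,f)\mapsto y$ is bounded from $E_0\times L_1(I,E_0)$ to $C(I,E_0)\cap L_1(I,E_\alpha)$. If $x\in E_1$ and $f\in C^1(I,E_0)$, then $y\in C^1(I,E_0)\cap C(I,E_1)$ solves the equation pointwise \cite[II.Theorem~1.2.1]{Amann}.

\begin{lem}\label{L:switch}
The function $y$ in \eqref{mild} satisfies
$$
y(a)=\Pi_\phi(a,\sigma)x+\int_\sigma^a\Pi_\phi(a,s)\big(f(s)+m(\bar\phi,s)y(s)\big)\,\rd s\,,\quad a\in I\,.
$$
\end{lem}

\begin{proof}
For $x\in E_1$ and $f\in C^1(I,E_0)$, integrate the identity
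$$
\partial_s\big(\Pi_\phi(a,s)y(s)\big)=\Pi_\phi(a,s)\big(y'(s)-A_\phi(s)y(s)\big)=\Pi_\phi(a,s)\big(f(s)+m(\bar\phi,s)y(s)\big)
$$
over $s\in(\sigma,a)$. Such data are dense in $E_0\times L_1(I,E_0)$. Both sides of the asserted formula depend continuously on the data, because $m(\bar\phi,\cdot)\in L_\infty(J,\ml(E_\alpha,E_0))$.
\end{proof}

\end{document}
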